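\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\begin{document}

\title[The normal form at 1-infinite type points]
{A short proof of the normal form theorem for 1-infinite type
hypersurfaces in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32H02, 32V40}

\begin{abstract}
Ebenfelt, Lamel and Zaitsev constructed a formal normal form for real
hypersurfaces in $\C^2$ at points of infinite type where the Levi form
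vanishes to first order. We give a short, self-contained proof of their
theorem, including uniqueness and the partial normalization in the resonant
case. When the hypersurface is written as an equation for the argument of the
transversal coordinate, the transformation rule at every order takes a closed
form. The characteristic polynomial is then read off as a $4\times4$
determinant.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the normal form theorem
of Ebenfelt, Lamel and Zaitsev \cite{ELZ} for real hypersurfaces in $\C^2$ at
points of infinite type. That theorem normalizes the defining equation at
all but finitely many orders, the \emph{resonances}, which are integer roots of
a \emph{characteristic polynomial}. When there are no resonances, the
normalizing coordinates are unique up to a rotation and a real scaling.

The subject goes back to Chern and Moser \cite{CM74}, who reduced the formal
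normalization at a Levi nondegenerate point to the study of one linear
operator. Kol\'a\v r \cite{Kol05} extended their method to all points of finite
type in $\C^2$. At the infinite type points considered here, we know of two
constructions. The original one \cite{ELZ} starts from normal coordinates and
makes a preliminary normalization by induction. It then collects, term by
term, the contributions to six Taylor coefficients, and row reduces the
resulting $9\times9$ matrix. The second, by Ebenfelt, Kossovskiy and Lamel
\cite{EKL22}, passes from a real-analytic hypersurface to the singular
differential equation of its Segre family. It normalizes that equation by
solving a system of four singular second order equations, and transfers the
result back. This also yields convergence and covers higher orders of
vanishing, neither of which is addressed here.

Our proof writes the hypersurface as $\arg w=\Theta(z,\bar z,\Re w)$. A change
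of coordinates multiplies $w$ by a unit, and so acts additively on $\arg w$.
Its effect at order $m$ is therefore given, up to an invertible factor, by
\begin{equation}\label{L}
L_m(f,g)=2\Re\bigl(e^{im\theta}(g(z)+\theta_zf(z))\bigr),
\qquad \theta=\Theta(z,\bar z,0).
\end{equation}
The normalization conditions express membership in an ideal, so the factor
does no harm. The theorem then follows from one linear lemma about $L_m$ and
one induction. Nothing beyond the formal implicit function theorem is used.

Several ingredients are borrowed. The operator \eqref{L} is the operator of
\cite{CM74,Kol05}, formed for the hypersurface $\Im\zeta=\theta(z,\bar z)$,
$\zeta=\log w$, and applied to multiples of $e^{m\zeta}$. Induction on the
power of $w$ is used in \cite{Kow05,ELZ}. The polar equation is a real
counterpart of the exponential defining equation of Kossovskiy and Shafikov
\cite{KS16}, and the hypersurfaces $\arg w=\theta(z,\bar z)$ are among the ruled
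hypersurfaces studied by Kol\'a\v r and Lamel \cite{KL15}.

\subsection{The main result}
Let $(z,w)$, $w=u+iv$, be coordinates in $\C^2$. After a linear change of
coordinates, a \emph{formal hypersurface} $M$ through $0$ is an equation
$v=\phi(z,\bar z,u)$, where $\phi$ is a real formal power series without
constant or linear terms. A formal holomorphic map $(F,G)$ fixing $0$
\emph{sends $M$ into} $M'=\{v=\phi'\}$ if $\Im G=\phi'(F,\bar F,\Re G)$ for
$w=u+i\phi$. We assume:
\begin{itemize}
\item[(1)] $M$ is of infinite type, that is, it contains a nonconstant formal
holomorphic curve through $0$.
\item[(2)] The Levi form of $M$ has nonzero derivative at $0$ along some formal
real curve in $M$.
\end{itemize}
The characteristic polynomial $P(k)$ of such an $M$ is monic of degree $7$; it
is written out in Definition \ref{char}. An integer $k\ge2$ is a
\emph{resonance} if $P(k)=0$. The following is \cite[Theorem 1.1]{ELZ}.

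\begin{Thm}\label{main}
Let $M$ satisfy {\rm(1)} and {\rm(2)}. In suitable formal holomorphic
coordinates, $M$ is given by
\begin{equation}\label{nf}
v=u\Bigl(\eps|z|^2+\sum_{j,l\ge2}N_{jl}(u)z^j\bar z^l\Bigr),
\qquad \eps=\pm1,\quad N_{jl}=\overline{N_{lj}},
\end{equation}
where the coefficients of $u^{k-1}$ in $N_{22}$, $N_{32}$, $N_{33}$ vanish for
every nonresonant $k\ge2$.

If $M$ has no resonances, then $N_{22}$, $N_{32}$, $N_{33}$ are thus constant.
In this case, the invertible formal maps that take \eqref{nf} to an equation of
the same form, again with $N_{22}$, $N_{32}$, $N_{33}$ constant, are exactly
\begin{equation}\label{linear}
(z,w)\mapsto(\alpha z,sw),\qquad \alpha\in S^1,\quad s\in\R^*.
\end{equation}
\end{Thm}

\begin{Cor}\label{cor}
If $M$ satisfies {\rm(1)} and {\rm(2)} and has no resonances, then its group
of formal automorphisms fixing $0$ embeds in $S^1\times\R^*$.
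\end{Cor}

We quote \cite{ELZ} from its arXiv version, which needs two corrections.
First, the theorem is stated there with $\eps=1$, but the sign is an invariant;
see \cite{EKL22} or Lemma \ref{pre}. Second, some entries of the matrix that
defines $P$ are printed incorrectly. Our $P$ is the polynomial of the same
linear system (Remark \ref{same}), and it reproduces the formula in
\cite[Example 3.2]{ELZ}.

Section \ref{normalization} contains the proof of Theorem \ref{main}. Section
\ref{examples} gives examples, which also show that both corrections are
necessary.

\section{Normalization}\label{normalization}

\subsection{Setup}
We write $R_{jl}$ for the coefficient of $z^j\bar z^l$ in a series
$R(z,\bar z)$, and use the ideals
\[
J=(z^2\bar z^2),\qquad I=(z^4\bar z^2,\ z^2\bar z^4)
\]
of $\C[[z,\bar z]]$. A real series $R$ lies in $J$ if and only if it is
divisible by $\bar z^2$. It lies in $I$ if and only if, in addition,
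$R_{22}=R_{32}=R_{33}=0$.

Let $(z(t),w(t))$ be a formal holomorphic curve in $M$ through $0$. Setting
$\bar t=0$ in the equation of $M$, we see that the curve satisfies
$w=2i\phi(z,0,w/2)$. This equation has a unique solution $w=\sigma(z)=O(z^2)$,
and we replace $w$ by $w-\sigma(z)$. Then (1) gives
$\phi(z(t),\overline{z(t)},0)=0$ for some $z(t)\not\equiv0$, so
$\phi(z,\bar z,0)=0$. Thus $M$ has the form
\begin{equation}\label{polar}
v=u\,\psi(z,\bar z,u),\qquad \psi=\tan\Theta,\quad \Theta(0)=0,
\end{equation}
and on $M$ we have $w=ue^{i\Theta}/\cos\Theta$.

Every hypersurface \eqref{polar} contains $\{w=0\}$ and has $\sigma=0$. An
invertible map between two of them therefore preserves $\{w=0\}$, as well as
the tangent space $\{v=0\}$. So it can be written as
\begin{equation}\label{maps}
H=(F,G),\qquad G=sw\,e^{-2iK(z,w)},
\end{equation}
with $s\in\R^*$, $F(0)=K(0)=0$ and $F_z(0)\neq0$. On $M$, the series $G$ is a
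nonzero real series times $e^{i(\Theta-2\Re K)}$. Hence $H$ sends $M$ into
$M'=\{v=u\tan\Theta'\}$ if and only if
\begin{equation}\label{basic}
\Theta'(F,\bar F,\Re G)=\Theta-2\Re K
\qquad\text{for } w=ue^{i\Theta}/\cos\Theta .
\end{equation}
The substitution $(z,\bar z,u)\mapsto(F,\bar F,\Re G)$ is invertible, so
\eqref{basic} can be solved for $\Theta'$. Thus every map \eqref{maps} takes
$M$ to a hypersurface of the form \eqref{polar}.

\subsection{Preliminary normalization}
Put $\theta=\Theta(z,\bar z,0)$, $F_0=F(z,0)$ and $K_0=K(z,0)$. At $u=0$,
equation \eqref{basic} reads
\begin{equation}\label{zero}
\theta'(F_0,\bar F_0)=\theta-2\Re K_0 .
\end{equation}
This is the transformation rule of a K\"ahler potential, and the next lemma
is Bochner's normalization \cite{B47}.

\begin{Lem}\label{pre}
A map \eqref{maps} achieves $\theta\in\eps z\bar z+J$ with $\eps=\pm1$. If $H$
sends one hypersurface with this property into another, then their signs
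agree, $K_0=0$, and $F_0=\alpha z$ with $|\alpha|=1$.
\end{Lem}

\begin{proof}
The choice $F=z$, $K=\theta(z,0)$, $s=1$ makes $\theta$ divisible by $z\bar z$.
Up to a unit, the Levi form is $(1+\phi_u^2)\phi_{z\bar z}$ plus multiples of
$\phi_z$ and $\phi_{\bar z}$, and these two series now vanish to second order.
Its linear part is thus $\theta_{11}u$, and (2) says that $\theta_{11}\ne0$. Let
$\eps$ be the sign of $\theta_{11}$ and put
$F=\eps|\theta_{11}|^{-1/2}\theta_{\bar z}(z,0)$. Then $\theta-\eps|F|^2$ is
real and divisible by $\bar z^2$, so the map $(F,w)$ gives the required form.

For the second claim, setting $\bar z=0$ in \eqref{zero} gives $K_0=0$. The
coefficient of $\bar z$ then gives $\eps'\bar\alpha F_0=\eps z$, where
$\alpha=F_z(0)$. Hence $F_0=\alpha z$ and $\eps'|\alpha|^2=\eps$.
\end{proof}

The conjugation $(z,w)\mapsto(\bar z,\bar w)$ replaces $\psi(z,\bar z,u)$ by
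$-\psi(\bar z,z,u)$. It reverses $\eps$, and it respects the conditions on the
$N_{jl}$ and the group \eqref{linear}. For $\eps=-1$ we define $P$ to be the
characteristic polynomial of the conjugate hypersurface, and it suffices to
treat $\eps=1$. From now on, $\theta\in z\bar z+J$.

\subsection{Complete normalization}
Expand $\psi=\sum_{m\ge0}\psi_m(z,\bar z)u^m$, so that
$\psi_0=\tan\theta\in z\bar z+J$. The remaining conditions in Theorem
\ref{main} are, for $m\ge1$,
\begin{equation}\label{goal}
\psi_m\in J\ \text{ if $m+1$ is a resonance},\qquad
\psi_m\in I\ \text{ otherwise}.
\end{equation}

\begin{Lem}\label{rule}
Let $m\ge1$, and let $H$ be a map \eqref{maps} with
\begin{equation}\label{order}
s=1,\quad F=z+w^mf(z)+O(w^{m+1}),\quad K=w^mg(z)+O(w^{m+1}).
\end{equation}
Then, with $L_m$ as in \eqref{L}, the image $\{v=u\psi'\}$ of $M$ satisfies
\[
\psi-\psi'=u^m(\cos\theta)^{-m-2}L_m(f,g)+O(u^{m+1}).
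\]
\end{Lem}

\begin{proof}
By \eqref{zero}, $\theta'=\theta$. On $M$, modulo $u^{m+1}$, we have
$\Re G\equiv u$ and $w^m\equiv u^me^{im\theta}(\cos\theta)^{-m}$. Taylor's
formula turns \eqref{basic} into
\[
\Theta-\Theta'\equiv2\Re\bigl(w^m(g+\theta_zf)\bigr)
\equiv u^m(\cos\theta)^{-m}L_m(f,g).
\]
Taking tangents contributes the factor $(\cos\theta)^{-2}$.
\end{proof}

The solvability of the resulting linear equation is governed by the following
matrix.

\begin{Def}\label{char}
Put $a=\theta_{22}$, $b=\theta_{32}$, $c=\theta_{33}$ (so $a,c\in\R$), and
\begin{gather*}
Q=2m^2+2iam+4a^2-3c,\qquad S=4\theta_{43}-4ab+ibm,\\
B(m)=\begin{pmatrix}
-2m&3\bar b&3b&2a\\
ib&-Q&4\theta_{42}&3b\\
-i\bar b&4\bar\theta_{42}&-\bar Q&3\bar b\\
-6am&\bar S&S&4c-\frac23m^2
\end{pmatrix},
\end{gather*}
where $m$ is a real variable. The \emph{characteristic polynomial} of $M$ is
$P(k)=\frac3{16}\det B(k-1)$.
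\end{Def}

In each row of $B$ the diagonal entry has strictly the largest degree in $m$.
So $\det B$ has leading term $\frac{16}3m^7$, and $P$ is monic of degree $7$. By
Lemma \ref{pre}, $M$ determines $\theta$ up to a substitution
$z\mapsto\alpha z$ with $|\alpha|=1$. This conjugates $B$ by
$\operatorname{diag}(1,\alpha,\bar\alpha,1)$, so $P$ is an invariant of $M$.

\begin{Lem}\label{solve}
Let $m\ge1$, and let $R(z,\bar z)$ be a real series.
\begin{itemize}
\item[(i)] For any $p,q\in\C$, exactly one pair $f,g\in\C[[z]]$ with
$f=p+qz+O(z^2)$ satisfies $L_m(f,g)-R\in J$.
\item[(ii)] If $P(m+1)\ne0$, exactly one pair $f,g\in\C[[z]]$ satisfies
$L_m(f,g)-R\in I$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Write $f=\sum f_jz^j$, $g=\sum g_jz^j$, $L=L_m(f,g)$, and
$\theta=z\bar z+\tau(z)\bar z^2+O(\bar z^3)$, so that $\tau=az^2+O(z^3)$. Modulo
$\bar z^2$,
\[
L\equiv(1+imz\bar z)(g+\bar zf)
+(1-imz\bar z)\bigl(\bar g_0+\bar g_1\bar z
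+(z+2\tau\bar z)(\bar p+\bar q\bar z)\bigr).
\]
Hence $L-R\in J$ if and only if
\begin{align}
g+\bar g_0+\bar pz&=R(z,0),\label{e0}\\
f+imz(g-\bar g_0-\bar pz)+\bar g_1+\bar qz+2\bar p\tau
&=R_{\bar z}(z,0).\label{e1}
\end{align}
Since $R_{00}$ is real, \eqref{e0} is solvable, and it determines $g$ except
for $\Im g_0$. The constant term of \eqref{e1}, $p+\bar g_1=R_{01}$, is the
conjugate of the linear term of \eqref{e0}. The linear term of \eqref{e1} is
the real equation $2\Re q-2m\Im g_0=R_{11}$, which determines $\Im g_0$. The
higher terms determine $f_2,f_3,\dots$.

(ii) Two solutions in (i) differ by a solution with $R=0$. It is therefore
enough to show that, for the solutions with $R=0$, the real linear map
\begin{equation}\label{small}
\C^2\ni(p,q)\mapsto(L_{22},L_{32},L_{33})\in\R\times\C\times\R
\end{equation}
is bijective. For these solutions, with $q=x+iy$, equations \eqref{e0} and
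\eqref{e1} give
\[
g=ix/m-\bar pz,\qquad f_2=2(im-a)\bar p.
\]
Write $e^{im\theta}=1+imT$. Then $L=X+\bar X$, where $X=g+imgT+fT_z$. The
series $T=\theta+\frac{im}2\theta^2-\frac{m^2}6\theta^3+\cdots$ lies in
$z\bar z+J$, so for $l\ge2$
\begin{align*}
X_{2l}&=3p\,T_{3l}+(x+2iy)T_{2l},\\
X_{3l}&=4p\,T_{4l}+(2x+3iy)T_{3l}+(3im-4a)\bar p\,T_{2l}.
\end{align*}
The coefficients of $T$ that occur for $l=2,3$ are
\begin{gather*}
T_{22}=a+\tfrac{im}2,\qquad T_{32}=b,\qquad T_{42}=\theta_{42},\\
T_{23}=\bar b,\qquad T_{33}=c+iam-\tfrac{m^2}6,\qquad T_{43}=\theta_{43}+ibm.
\end{gather*}
Substituting into $L_{jl}=X_{jl}+\overline{X_{lj}}$, we get
\begin{align*}
L_{22}&=-2my+6\Re(bp)+2ax,\\
L_{32}&=iby-Q\bar p+4\theta_{42}p+3bx,\\
L_{33}&=-6amy+2\Re(Sp)+\bigl(4c-\tfrac23m^2\bigr)x.
\end{align*}
That is, $B(m)$ sends the column $(y,\bar p,p,x)$ to
$(L_{22},L_{32},\overline{L_{32}},L_{33})$. As $\det B(m)\ne0$, the map
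\eqref{small} is injective, and hence bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} For $m=1,2,\dots$ in turn, apply Lemma \ref{solve} to
$R=(\cos\theta)^{m+2}\psi_m$, where $\psi$ refers to the current equation of
$M$. Use part (i) with $p=q=0$ if $m+1$ is a resonance, and part (ii)
otherwise. Transform $M$ by
\[
H_m=\bigl(z+w^mf(z),\ we^{-2iw^mg(z)}\bigr).
\]
By Lemma \ref{rule}, this leaves $\psi_0,\dots,\psi_{m-1}$ unchanged and
replaces $\psi_m$ by $(\cos\theta)^{-m-2}(R-L_m(f,g))$. Since $I$ and $J$ are
ideals, \eqref{goal} now holds for $m$. As $H_m$ is the identity modulo $w^m$,
the compositions $H_m\circ\dots\circ H_1$ converge $w$-adically. Their limit
has the form $(z+O(w),w+O(w^2))$, so it is invertible, and it takes $M$ to a
hypersurface satisfying \eqref{goal} for all $m\geq1$.

\emph{Uniqueness.} The maps \eqref{linear} clearly preserve the normalization.
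Conversely, let $M$ have no resonances, and let an invertible $H$ send $M$ into
$M'$, where both are of the form \eqref{nf} with $\psi_m,\psi'_m\in I$ for all
$m\ge1$. By Lemma \ref{pre}, after following $H$ by a map \eqref{linear} we may
assume that $s=1$, $F_0=z$ and $K_0=0$. If $H$ is not the identity, it has the
form \eqref{order} for some $m\ge1$ and some $(f,g)\ne(0,0)$. Lemma \ref{rule}
gives
\[
L_m(f,g)=(\cos\theta)^{m+2}(\psi_m-\psi'_m)\in I,
\]
which contradicts Lemma \ref{solve}(ii) with $R=0$.
\end{proof}

\begin{Rem}\label{same}
In \cite[Lemma 2.7, Definition 2.8]{ELZ}, the characteristic polynomial is the
monic multiple of $\det A/(k-1)$. Here $A$ is the real $9\times9$ matrix of the
linearized transformation rule for the coefficients of $z^j\bar z^lu^k$ in
$\phi$, with
\[
(j,l)=(1,0),\ (1,1),\ (2,1),\ (2,2),\ (3,2),\ (3,3).
\]
Up to constant factors, its unknowns are our $g_1,\Im g_0,f_2,p,q$ for $m=k-1$.
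To see that this polynomial is $P$, note that by Lemma \ref{rule} the rows of
$A$ are, up to sign, the corresponding coefficients of
$(\cos\theta)^{-m-2}L_m$. Since $\cos\theta\in1+J$, dropping the first factor
only adds multiples of the rows $(1,0)$ and $(1,1)$ to later rows. By
\eqref{e0} and \eqref{e1}, the rows $(1,0)$, $(1,1)$, $(2,1)$ are triangular in
$g_1$, $\Im g_0$, $f_2$, with diagonal $1,-2m,1$. Eliminating these unknowns
leaves the map \eqref{small}. So $\det A$ is a nonzero constant times
$m\det B(m)$, as required.
\end{Rem}

\section{Examples}\label{examples}

In both examples, $m=k-1$.

\begin{Exa}
If $\theta$ depends only on $|z|^2$, then $b=\theta_{42}=\theta_{43}=0$ and
\begin{equation}\label{circular}
P=\tfrac14\,m\,\bigl|2m^2+2iam+4a^2-3c\bigr|^2\,(m^2+9a^2-6c).
\end{equation}
For $\psi_0=|z|^2+\frac C4|z|^4+\frac D{36}|z|^6+\cdots$ we have $a=C/4$ and
$c=D/36-1/3$. Then \eqref{circular} is a constant multiple of
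\[
m\,\bigl|24m^2+6iCm+3C^2-D+12\bigr|^2\,(48m^2+27C^2-8D+96),
\]
in agreement with \cite[Example 3.2]{ELZ}. In particular, the two
hypersurfaces $v=\pm u|z|^2$ have $P=m(m^2+\frac12)^2(m^2+2)$. They have no
resonances, and the stability group of each is all of $S^1\times\R^*$. By Lemma
\ref{pre} they are not equivalent, so the sign in \eqref{nf} cannot be dropped.
\end{Exa}

\begin{Exa}
Let $\Theta=\frac12\arcsin(2|z|^2)$; this is the hypersurface $M_1$ of
\cite[Example 3.3]{ELZ}. Here $a=0$ and $c=2/3$, so $P=m(m^2-1)^2(m^2-4)$ and
the resonances are $k=2,3$. The hypersurface is the branch of
$\Im(w^2)=2|zw|^2$ tangent to $\{v=0\}$. It has the automorphisms
\[
(z,w)\mapsto(1-tw^2)^{-1/2}(z,w),\qquad t\in\R,
\]
since they divide both sides of that equation by $|1-tw^2|^2$. They are tangent
to the identity, so uniqueness can fail when there are resonances.

For this hypersurface, the matrix printed in the proof of
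\cite[Lemma 2.7]{ELZ} has determinant proportional to
$(k-1)(2k^2-3k-1)^2(2k^2+3k-3)$, which has no integer root $k\ge2$. Theorem
\ref{main} would therefore be false if $P$ were formed from those entries.
\end{Exa}

\end{document}
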